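\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=.9in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\hfill\mbox{\rule{1.2mm}{3mm}}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
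\newtheorem{df}[thm]{Definition}

\begin{document}

\title{Hermitian-Einstein metrics of generically semisimple Higgs bundles\\
on non-compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a generically semisimple Higgs bundle on a connected non-compact Hermitian manifold of complex dimension at least two has a Hermitian-Einstein metric. If a non-degenerate symmetric pairing is given, the metric can be chosen compatible with it. Nothing is assumed at infinity. More generally, we solve the vortex equation for any reductive group and any representation, provided that the generic value of the field has a closed orbit. If the generic stabilizer is also finite, the result holds on every connected Hermitian manifold. This contains the existence theorem of Li and Mochizuki for Riemann surfaces. We show that the condition on the orbit cannot be relaxed.
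\end{abstract}

\section{Introduction}

\subsection{Higgs bundles on non-compact spaces}

Throughout, $X$ is a connected complex manifold of dimension $n\geq 1$ with a Hermitian form $\omega$, and $\Lambda$ is the contraction with $\omega$. Let $(E,\theta)$ be a Higgs bundle on $X$. A Hermitian metric $h$ of $E$, with Chern curvature $F(h)$, will be called Hermitian-Einstein if
\begin{equation}\label{eq;HE}
 \ii\Lambda\bigl(F(h)+[\theta,\theta_h^{\dagger}]\bigr)=0.
\end{equation}
For $n=1$, these are the harmonic metrics. On a compact K\"ahler manifold, (\ref{eq;HE}) is solvable exactly for polystable Higgs bundles of degree $0$ \cite{Hi,S1}. The non-compact case in higher dimension has been studied in \cite{S1,NR,Mo,ZZZ,WZ}, among others. These works start from a background metric with controlled curvature, and they impose a stability condition or conditions on $X$ at infinity.

Li and Mochizuki found that, on Riemann surfaces, a condition of linear algebra at a general point can replace all such assumptions. We say that $\theta$ is \emph{generically semisimple} if there is a non-empty open set over which $\theta(v)$ is diagonalizable for every tangent vector $v$. If in addition the joint eigenspaces there are lines, $\theta$ is \emph{generically regular semisimple}. A \emph{pairing} of $(E,\theta)$ will mean a holomorphic non-degenerate symmetric bilinear form $C$ for which $\theta$ is self-adjoint. A metric $h$ is \emph{compatible} with $C$ if every fibre has a base orthonormal for both $h$ and $C$.

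\begin{thm}[\mbox{\cite[Theorem 1.5]{LM}}]\label{thm;LM}
If $n=1$, a generically regular semisimple Higgs bundle with a pairing has a compatible harmonic metric.
\end{thm}

Later work on Riemann surfaces concerns the Hitchin section \cite{LM2,Fu} and nilpotent Higgs fields \cite{DL}. In higher dimension, \cite[\S1.4]{LM} announces versions of Theorem \ref{thm;LM} for compact K\"ahler manifolds, and for good wild Higgs bundles on quasi-projective manifolds.

\subsection{Generically semisimple Higgs bundles}

We extend Theorem \ref{thm;LM} to all Hermitian manifolds. On non-compact manifolds of dimension at least two, we also remove both the regularity and the need for a pairing.

\begin{thm}[see \S\ref{subsection;Higgs}]\label{thm;Higgs}
Let $(E,\theta)$ be a Higgs bundle on $X$.
\begin{itemize}
\item[(a)] Suppose that $X$ is non-compact, that $n\geq 2$, and that $\theta$ is generically semisimple. Then $(E,\theta)$ has a Hermitian-Einstein metric. If a pairing is given, there is one compatible with it.
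\item[(b)] Suppose that $\theta$ is generically regular semisimple and that a pairing is given. Then, for any $X$, the compatible Hermitian-Einstein metrics form a non-empty set which is compact in the $C^{\infty}_{\rm loc}$-topology. It is one point if $X$ is compact.
\end{itemize}
\end{thm}

The form $\omega$ need not be K\"ahler or complete, and the growth of $\theta$ is arbitrary. The same results hold for real reductive structure groups (Corollary \ref{cor;real}).

\subsection{Generically polystable pairs}

Theorem \ref{thm;Higgs} is a case of a theorem on the vortex equation, whose theory on compact K\"ahler manifolds is due to Banfield \cite{Ba} and Mundet i Riera \cite{Mu}. Let $G\subset\GL(N,\C)$ be an algebraic subgroup closed under taking adjoints, so that $G$ is reductive. It may be disconnected. Set $K=G\cap U(N)$, and let $\fp$ be the space of Hermitian matrices in the Lie algebra $\fg$. Representations of $G$ are rational, and are equipped with $K$-invariant Hermitian metrics.

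A \emph{pair} consists of a holomorphic principal $G$-bundle $\cE$ and a holomorphic section $\phi$ of $\cE(W_0)\otimes\cM$. Here $W_0$ is a representation, and $\cM$ is a holomorphic vector bundle with a fixed Hermitian metric. A \emph{metric} $h$ of $\cE$ is a smooth reduction to $K$. Let $\fp_h\subset\cE(\fg)$ be the bundle of $h$-self-adjoint elements. The moment map $\mu_h(\phi)\in\fp_h$ is defined by $\tr(\mu_h(\phi)s)=\langle s\phi,\phi\rangle_h$ for $s\in\fp_h$. We fix a smooth function $\tau$ on $X$ with values in the $G$-invariant part of $\fp$, and consider
\begin{equation}\label{eq;vortex}
 \ii\Lambda F(h)+\mu_h(\phi)=\tau.
\end{equation}

In local frames, $\phi$ is a holomorphic map to $W=W_0\otimes\C^{\operatorname{rank}\cM}$. We call $\phi$ \emph{generically polystable} if the $G$-orbit of $\phi(x)$ is closed for all $x$ in some non-empty open set. If the stabilizers at these points are also finite, we call $\phi$ \emph{generically stable}.

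\begin{thm}[see \S\ref{subsection;stable}, \S\ref{subsection;proof}]\label{thm;main}
Let $(\cE,\phi)$ be a pair on $X$, and let $\tau$ be arbitrary.
\begin{itemize}
\item[(a)] If $X$ is non-compact, $n\geq 2$, and $\phi$ is generically polystable, then {\rm(\ref{eq;vortex})} has a solution.
\item[(b)] If $\phi$ is generically stable, then for any $X$ the solutions of {\rm(\ref{eq;vortex})} form a non-empty compact set in the $C^{\infty}_{\rm loc}$-topology. It is one point if $X$ is compact.
\end{itemize}
\end{thm}

Among conditions on the orbit of the generic value of $\phi$, the one in (a) is the weakest possible, for every $G$ and $W$.

\begin{prop}[see \S\ref{subsection;sharp}]\label{prop;sharp}
Let $X=\C^n$ be Euclidean, let $\cE$ and $\cM$ be trivial, and let $\tau=0$. For a constant $\phi=w$, the equation {\rm(\ref{eq;vortex})} is solvable if and only if $Gw$ is closed.
\end{prop}

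\begin{rem}
We do not treat the case where $n=1$ and the generic stabilizer is infinite. Our proof of (a) uses that a line segment has zero capacity, which is false in real dimension two.

Also, one cannot ask for a pluri-harmonic metric in Theorem {\rm\ref{thm;Higgs}}. For $\theta=z_1\,dz_2$ on the trivial line bundle over $\C^2$, the flatness of $\nabla_h+\theta+\theta_h^{\dagger}$ would force $d\theta=0$.
\end{rem}

\subsection{Method}

The function $|\phi|_h^2$ is convex in $h$, but it is constant along the stabilizer of $\phi$. Hence solutions of Dirichlet problems on an exhaustion of $X$ may diverge. We add a second convex function, called a control, which is built from one-parameter subgroups of the stabilizer. In \S\ref{section;control}, we solve the modified equation on $X$. In \S\ref{section;remove}, we concentrate the control at finitely many points and carry it along thin tubes, with an arbitrarily small effect on the solution over a given compact set. Repeating this moves the control off to infinity.

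The use of Dirichlet problems follows \cite{D1,S1,LM}. The estimate in \S\ref{subsection;local} is of Keller-Osserman type \cite{Ke,Os}. It takes the place of Simpson's main estimate \cite{S2} and of the linear algebra in \cite[\S2.1]{LM}. Adding a monotone term to the equation goes back to \cite{UY}, and terms similar to our controls appear on compact manifolds in \cite{WYY}. Moving sources to infinity is the classical proof of Runge's theorem for linear elliptic equations \cite{Ma}. Concentrating an error near points was used in Donaldson's Runge theorem for instantons \cite{D2}, by a different construction.

\section{The vortex equation with a potential}

We set $\Box=\ii\Lambda\del\delbar$. In holomorphic coordinates, $\Box=\sum g^{i\bar j}\del_i\del_{\bar j}$. The letter $B$ denotes positive constants, which may change from line to line.

\subsection{Potentials}

We regard a metric $h$ of $\cE$ as a Hermitian metric of $\cE(\C^N)$ whose matrix in a frame of $\cE$ lies in $\exp\fp$. For a gauge transformation $\gamma$, we set $\gamma^*h=h(\gamma\,\cdot,\gamma\,\cdot)$. Any other metric is uniquely of the form $he^s:=(e^{s/2})^*h$ with $s\in\fp_h$. The metrics of a fibre form a Hadamard manifold, with geodesics $he^{ts}$ and distance $d(h,he^s)=|s|=(\tr s^2)^{1/2}$.

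Let $R$ be a representation, and let $A$ be a smooth positive semi-definite section of $\cE(R)\otimes\overline{\cE(R)}$. The contraction $\Psi(h)=\langle A,h\rangle$ is called a \emph{potential}. At each point, $\Psi(h)=\sum|v_i|_h^2$ for some vectors $v_i$. Sums of potentials are potentials, and $|\phi|_h^2$ is a potential. For $s\in\fp_h$, we have
\begin{equation}\label{eq;psi}
 \psi(t):=\Psi(he^{ts})=\sum_j c_je^{\lambda_jt},\qquad c_j\geq 0,
\end{equation}
where the $\lambda_j$ are the eigenvalues of $s$ on $R$. In particular, $\psi$ is convex. We define $\nabla\Psi(h)\in\fp_h$ by $\tr(\nabla\Psi(h)s)=\psi'(0)$. Then $|\nabla\Psi(h)|\leq B\Psi(h)$, where $B$ depends only on $R$. We set
\[
 \cK_{\Psi}(h)=\ii\Lambda F(h)-\tau+\nabla\Psi(h),
\]
and we call $h$ a \emph{solution for $\Psi$} if $\cK_\Psi(h)=0$. The equation (\ref{eq;vortex}) is the case $\Psi=|\phi|^2$. We say that $\Psi$ is \emph{proper at $x$} if it is a proper function on the metrics of $\cE_x$.

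\begin{lem}\label{lem;kappa}
Suppose that $\Psi$ is proper at $x$, and fix a metric $h$. There is a smooth function $\kappa\geq 0$, with $\kappa(x)>0$ and with arbitrarily small support, such that $\psi''(t)\geq\kappa|s|^2$ for all $s\in\fp_h$ and $t\geq0$.
\end{lem}
\pf
We have $\psi''(t)\geq q(s):=\sum_{\lambda_j>0}c_j\lambda_j^2=\sum_i|s_+v_i|_h^2$, where $s_+$ is the positive part of the action of $s$ on $R$. The function $q$ is continuous on $\fp_h$ and homogeneous of degree $2$. At $x$, properness gives $\psi(t)\to\infty$ for $s\neq0$, and so $q(s)>0$. The claim follows by compactness of the unit sphere.
\qed

\subsection{Comparison of metrics}

The following is a form of a standard inequality (see \cite[Lemma 3.1]{S1}).

\begin{lem}\label{lem;comp}
Let $h'=he^s$ and $\rho=|s|$, and let $\psi$ be as in {\rm(\ref{eq;psi})}. Set
\[
 I=\tr\bigl(\cK_\Psi(h)s\bigr)-\tr\bigl(\cK_\Psi(h')s\bigr)+\psi'(1)-\psi'(0).
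\]
Then $\frac12\Box\rho^2\geq I$ everywhere, and $\rho\,\Box\rho\geq I$ where $\rho>0$. In particular, if $h'$ is a solution for $\Psi$, then $\Box\rho\geq-|\cK_\Psi(h)|_h$ where $\rho>0$.
\end{lem}
\pf
Set $h_t=he^{ts}$. Then $s$ is self-adjoint for every $h_t$, and $\frac{d}{dt}F(h_t)=\delbar\del_{h_t}s$. Since $\tr(s[F(h_t),s])=0$, we obtain
\begin{equation}\label{eq;bochner}
 \tfrac12\Box\tr s^2=-\frac{d}{dt}\tr\bigl(\ii\Lambda F(h_t)s\bigr)+|\delbar s|_{h_t}^2.
\end{equation}
Where $\rho>0$, the left side is $\rho\,\Box\rho+|\delbar\rho|^2$. Moreover, $\rho\,\delbar\rho=\tr(s\,\delbar s)$ gives $|\delbar\rho|\leq|\delbar s|_{h_t}$. Now integrate over $0\leq t\leq1$.
\qed

\subsection{Regularity and the Dirichlet problem}

The results of this subsection are known for the Hermitian-Einstein equation \cite{D1,Z,ZZZ}. We include proofs to cover potentials. By a \emph{domain} we mean a connected, relatively compact open set with smooth non-empty boundary.

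\begin{lem}\label{lem;reg}
Consider solutions for a family of potentials whose tensors $A$, in a fixed representation, are locally bounded in $C^\infty$.
\begin{itemize}
\item If the solutions are locally uniformly bounded for the distance $d$, they are locally bounded in $C^\infty$.
\item If they are defined on the closure of a domain $\Omega$, are uniformly bounded, have a fixed boundary value, and have bounded first derivatives on $\del\Omega$, then they are bounded in $C^\infty(\overline\Omega)$.
\end{itemize}
\end{lem}
\pf
Work on a coordinate ball with a holomorphic frame. Let $H$ be the matrix of $h$, and set $\Gamma_k=H^{-1}\del_kH$ and $S=\sum_k|\Gamma_k|_h^2$. The equation reads $\sum g^{i\bar j}\del_{\bar j}\Gamma_i=f(x,H)$ with $f$ smooth. For the Chern connection we have $\nabla_i\Gamma_k=\del_k\Gamma_i$, and hence
\[
 \sum g^{i\bar j}\del_{\bar j}\nabla_i\Gamma_k
 =\del_k\bigl(f(x,H)\bigr)-\sum(\del_kg^{i\bar j})\del_{\bar j}\Gamma_i
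 =O(1+|\Gamma|+|\nabla\Gamma|).
\]
Exchanging the two derivatives on the left changes it by $\pm[f,\Gamma_k]$. Thus $\Box S\geq\frac12|\nabla\Gamma|^2-B(1+S)$. For a cut-off function $\eta$ of the ball, this gives $\Box(\eta^2S)\geq-B(1+S)$. The equation also gives $\Box\tr H\geq B^{-1}S-B$.

So $\eta^2S+B_1\tr H+B_2|z|^2$ is $\Box$-subharmonic for suitable $B_1$ and $B_2$. The maximum principle, on the ball or on its intersection with $\Omega$, bounds $\eta^2S$. Then $\Box H$ is bounded, and the $L^p$ and Schauder estimates \cite{GT} finish the proof.
\qed

\begin{prop}\label{prop;Dirichlet}
Let $\Omega$ be a domain, $\Psi$ a potential and $h_0$ a metric. There is a solution $h$ for $\Psi$ on $\overline\Omega$ with $h=h_0$ on $\del\Omega$. It satisfies $d(h_0,h)\leq B\sup_\Omega|\cK_\Psi(h_0)|$, where $B$ depends only on $\Omega$ and $\omega$.
\end{prop}
\pf
Set $e=\cK_\Psi(h_0)$ and take a constant $b>\sup_\Omega|e|$. Consider the proper potential
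\begin{equation}\label{eq;Psi0}
 \Psi_0(h_0e^s)=\tr\bigl((b-\tfrac12 e)\exp(s)\bigr)+\tr\bigl((b+\tfrac12e)\exp(-s)\bigr).
\end{equation}
Then $\cK_{\Psi+t\Psi_0}(h_0)=(1-t)e$. Let $J$ be the set of $t\in[0,1]$ for which the boundary value problem for $\Psi+t\Psi_0$ is solvable. We have $1\in J$.

The linearization $\mathcal L$ at a solution acts on sections of $\fp_h$. It has principal part $-\Box$, so it has index $0$ under the Dirichlet condition. By (\ref{eq;bochner}),
\begin{equation}\label{eq;lin}
 \tfrac12\Box|s|^2\geq-\tr(s\,\mathcal Ls)+\psi''(0).
\end{equation}
Hence $\mathcal L$ is injective, and $J$ is open.

Let $w$ solve $\Box w=-\sup_\Omega|e|$ with $w=0$ on $\del\Omega$. By Lemma \ref{lem;comp}, all the solutions satisfy $d(h_0,h)\leq w$. This bounds them on $\overline\Omega$, and bounds their first derivatives on $\del\Omega$. By Lemma \ref{lem;reg}, $J$ is closed.
\qed

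\section{Generically polystable pairs}\label{section;control}

In \S\ref{section;control} and \S\ref{section;remove}, $\phi$ is generically polystable.

\subsection{Preliminaries}

\subsubsection{The generic orbit type}

Let $\mu$ be the moment map of $W$ for the standard metric. We recall two results.
\begin{itemize}
\item (Kempf-Ness \cite{KN}) An orbit is closed if and only if it contains a zero of $\mu$. The zeros of $\mu$ are the vectors of minimal norm in their own orbits, and their stabilizers are closed under adjoints.
\item (Luna \cite{Lu}) The closed orbits in $W$ have only finitely many conjugacy classes of stabilizers. For such a stabilizer $L$, let $S$ be the union of the closed orbits whose stabilizers are conjugate to $L$. Set $S'=S\cap W^L$, which is the set of vectors of $S$ with stabilizer $L$. Then $S$ is a smooth locally closed subvariety, $S'$ is open in $W^L$, and $G\times S'\to S$ is a surjective submersion.
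\end{itemize}
The second statement is the stratification given by the slice theorem. The sets $S$ and $S'$ are preserved by changes of the frame of $\cM$.

By assumption, $\phi^{-1}(S)$ has positive measure for some $L$. If $\phi$ is generically stable, we take $L$ finite. By the identity theorem, $\phi$ takes values in $\overline S$, and
\[
 Z=\phi^{-1}(\overline S\setminus S)
\]
is a proper analytic subset of $X$. We choose $L$, within its conjugacy class, to be closed under adjoints. Let $\fl$ be its Lie algebra.

A frame of $\cE$ is called \emph{adapted} if $\phi$ takes values in $S'$ in that frame. Two adapted frames at a point differ by an element of the normalizer of $L$. By the submersion property, an adapted frame at a point of $X\setminus Z$ extends to a holomorphic adapted frame near that point.

\subsubsection{Controls}

Choose a finite set $\Xi=-\Xi$ of elements of $\fl\cap\fp$ which have integer eigenvalues and span $\fl\cap\fp$. It exists because the Lie algebra of the compact group $L\cap K$ is spanned by its circle subgroups. If $L$ is finite, we take $\Xi=\emptyset$.

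For $\xi\in\Xi$, let $V_j\subset\C^N$ be the sum of the eigenspaces of $\xi$ with eigenvalues at least $j$. Take $p\geq0$ with $V_{-p}=\C^N$. Let $v_\xi$ be a unit vector of the line
\[
 \bigotimes_{j>-p}\det V_j\otimes(\det\C^N)^{-p}
 \ \subset\ R_\xi:=\bigotimes_{j>-p}\textstyle\bigwedge^{\dim V_j}\C^N\otimes(\det\C^N)^{-p}.
\]
Let $\mathfrak u_\xi\subset\fg$ be the sum of the positive eigenspaces of $\ad\xi$. Then $\mathfrak u_\xi v_\xi=0$, and the centralizer $Z_G(\xi)$ preserves $\C v_\xi$. Since $\xi+p$ is the sum of the orthogonal projections to the $V_j$ $(j>-p)$, we have $\langle sv_\xi,v_\xi\rangle=\tr(s\xi)$ for $s\in\fp$. Consequently, for any metric $k$ for which $\xi$ is self-adjoint,
\begin{equation}\label{eq;grad}
 \nabla|v_\xi|^2(k)=|v_\xi|_k^2\,\xi.
\end{equation}

\begin{df}
A \emph{control} is a potential $Q$ for the representation $\bigoplus_{\xi\in\Xi}R_\xi$ with the following properties.
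\begin{itemize}
\item The support of $Q$ is disjoint from $Z$.
\item At each point of $X\setminus Z$, $Q$ is a finite non-negative combination of functions $h\mapsto|v_\xi|_h^2$. In each term, $\xi\in\Xi$, and $v_\xi$ is regarded as a vector of $\cE(R_\xi)$ through some adapted frame at that point.
\end{itemize}
\end{df}

Controls are preserved by sums, and by multiplication by non-negative smooth functions.

\subsection{An inequality along the degenerate locus}

Let $\delta$ be a tuple of polynomials on $W$ whose common zero set is $\overline S\setminus S$. For $w\in S$ and $g\in G$, we set
\[
 \Theta(w)=1+|w|+|\delta(w)|^{-1},\qquad \|g\|=|g|+|g^{-1}|.
\]
The sets $\{w\in S\mid\Theta(w)\leq t\}$ are compact.

\begin{lem}\label{lem;Loj}
There are $B,M>0$ with the following properties.
\begin{itemize}
\item[(i)] For any $w\in S$, there is $g_0\in G$ with $g_0^{-1}w\in S'$ and $\|g_0\|<B\,\Theta(w)^M$.
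\item[(ii)] If $w\in S$, $g_0^{-1}w\in S'$ and $g\in G$, then
\[
 \|g\|\leq B\Bigl(\Theta(w)+\|g_0\|+|gw|+\sum_{\xi\in\Xi}|gg_0v_\xi|\Bigr)^M.
\]
\end{itemize}
\end{lem}
\pf
Let $f_1$ and $f_2\geq1$ be semi-algebraic functions on a semi-algebraic set, and suppose that $f_1$ is bounded on each set $\{f_2\leq t\}$. Then $t\mapsto\sup_{f_2\leq t}f_1$ is an increasing semi-algebraic function of one variable. It has polynomial growth \cite[\S2.6]{BCR}, so $f_1\leq Bf_2^M$. Hence it suffices to prove boundedness on sublevel sets. For (i), this follows from the local sections of $G\times S'\to S$.

For (ii), the vector $w'=g_0^{-1}w$ stays in a compact subset of $S'$, and $g_0$ stays in a compact subset of $G$. So we have to show that
\[
 f_{w'}(g)=|gw'|^2+\sum_\xi|gv_\xi|^2
\]
is proper on $G$, locally uniformly in $w'\in S'$.

Fix $w'$, and suppose that $f_{w'}(g_i)$ is bounded. The orbit $Gw'\simeq G/L$ is closed, so $g_i=b_il_i$ with $b_i$ bounded in $G$ and $l_i\in L$. Write $l_i=k_ie^{s_i}$ with $k_i\in K$ and $s_i\in\fl\cap\fp$. Then $|e^{s_i}v_\xi|$ is bounded. By Jensen's inequality, $\log|e^{s_i}v_\xi|\geq\tr(s_i\xi)$. Because $\Xi=-\Xi$ spans $\fl\cap\fp$, the $s_i$ are bounded. Thus $f_{w'}$ is proper.

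Finally, $f_{w'}$ is a convex function on $K\backslash G$. On some sphere about the origin, it exceeds its value at the origin by more than $1$. This persists for nearby $w'$, and gives a uniform linear lower bound outside the sphere.
\qed

From now on we fix a metric $h_0$ on $X$.

\begin{prop}\label{prop;coercive}
There exist a control $Q^0$ on the manifold $X\setminus Z$, a continuous function $c>0$ on $X$, and a function $\ell\geq0$ which is continuous on $X\setminus Z$ and locally integrable on $X$, such that $Q^0(h_0)$ is bounded and
\begin{equation}\label{eq;coercive}
 c\,d(h_0,h)^4\leq|\phi|_h^2+Q^0(h)+\ell
\end{equation}
holds at every point of $X\setminus Z$, for every metric $h$.
\end{prop}
\pf
Let $O\subset X$ be a relatively compact coordinate ball, with holomorphic frames of $\cE$ and $\cM$ near $\overline O$. By Lemma \ref{lem;Loj} (i), each point of $O\setminus Z$ has a neighbourhood on which there is a holomorphic map $g_0$ to $G$ with $g_0^{-1}\phi\in S'$ and $\|g_0\|<B\,\Theta(\phi)^M$. On this neighbourhood, we consider the control
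\[
 Q(h)=\sum_{\xi\in\Xi}|g_0v_\xi|_h^2\big/|g_0v_\xi|_{h_0}^2.
\]
We have $Q(h_0)=|\Xi|$. The denominators are bounded by a power of $\|g_0\|$, up to a constant.

Write $h$ as the pull back of the standard metric by $g\in G$. Then $d(h_0,h)\leq B(1+\log\|g\|)$, and Lemma \ref{lem;Loj} (ii) gives
\[
 d(h_0,h)\leq B\Bigl(1+\log\bigl(1+|\phi|_h^2+Q(h)\bigr)+\log\Theta(\phi)\Bigr).
\]
Therefore
\[
 B_O^{-1}d(h_0,h)^4\leq|\phi|_h^2+Q(h)+1+(\log\Theta(\phi))^4,
\]
where $B_O$ depends only on $O$ and its frames. The last term is integrable on $O$, because $\delta\circ\phi$ is holomorphic near $\overline O$ and not identically zero.

This inequality is preserved by convex combinations. We glue first by a partition of unity on $O\setminus Z$, and then by a partition of unity on $X$ subordinate to a locally finite family of such balls $O$.
\qed

\subsection{A local estimate}\label{subsection;local}

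\begin{lem}\label{lem;local}
Let $O\Subset O'\Subset X$ be open sets, and let $N_0\subset X$ be measurable. Let $h$ be a solution on $O'$ for a potential $\Psi$ such that $\Psi\geq|\phi|^2+Q^0$ outside $N_0\cup Z$. Then $y=d(h_0,h)^2$ satisfies
\[
 \sup_Oy\leq B\bigl(1+\|y\|_{L^2(N_0\cap O')}\bigr).
\]
Apart from the fixed data, $B$ depends only on $O$, $O'$ and an upper bound for $\Psi(h_0)$ on $O'$.
\end{lem}
\pf
Write $h=h_0e^s$. By Lemma \ref{lem;comp} and the convexity of $\psi$,
\[
 \tfrac12\Box y\geq\tr\bigl((\ii\Lambda F(h_0)-\tau)s\bigr)+\psi'(1)\geq-B|s|+\Psi(h)-\Psi(h_0).
\]
Thus $\Box y\geq2\Psi(h)-B(1+y)$. By (\ref{eq;coercive}), there is a constant $c_0>0$ such that $\Psi(h)\geq c_0y^2(1-1_{N_0})-\ell$ almost everywhere on $O'$.

Take $\eta\in C_c^\infty(O')$ with $0\leq\eta\leq1$ and $\eta=1$ near $\overline O$. The formal adjoint satisfies $|\Box^*\eta^4|\leq B\eta^2$. Multiplying by $\eta^4$ and integrating, we obtain
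\[
 \int\eta^4y^2\leq B+B\int\eta^2y+\int_{N_0\cap O'}y^2.
\]
Hence $\|\eta^2y\|_{L^2}\leq B(1+\|y\|_{L^2(N_0\cap O')})$. Since $\Box(1+y)\geq-B(1+y)$, the local maximum principle \cite[Theorem 9.20]{GT} gives the claim.
\qed

\subsection{The generically stable case}\label{subsection;stable}

We prove Theorem \ref{thm;main} (b). Here $Q^0=0$. By Lemma \ref{lem;local} with $N_0=\emptyset$, all solutions of (\ref{eq;vortex}) obey the same interior bounds. By Lemma \ref{lem;reg}, the set of solutions on $X$ is compact. If $X$ is non-compact, we apply Proposition \ref{prop;Dirichlet} on an exhaustion by domains, and a subsequence converges to a solution.

Suppose that $X$ is compact. Define $\Psi_0$ by (\ref{eq;Psi0}) for $\Psi=|\phi|^2$. Consider the set of $t\in(0,1]$ for which $|\phi|^2+t\Psi_0$ has a solution. It contains $1$. It is open: by Lemma \ref{lem;kappa}, $\psi''(0)>0$ for $s\neq0$, so (\ref{eq;lin}) at a maximum of $|s|$ shows that the linearization is injective. By Lemmas \ref{lem;local} and \ref{lem;reg}, the solutions are bounded in $C^\infty$, uniformly in $t$. So the set is $(0,1]$, and we obtain a solution of (\ref{eq;vortex}) as $t\to0$.

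By (\ref{eq;coercive}), $|\phi|^2$ is proper at the points of $X\setminus Z$. Hence the distance $\rho$ between two solutions satisfies $\Box\rho\geq\kappa\rho$ where $\rho>0$, with $\kappa\geq0$ and $\kappa\not\equiv0$. The strong maximum principle gives $\rho=0$.
\qed

\subsection{Controlled solutions}

In the rest of \S\ref{section;control} and in \S\ref{section;remove}, $X$ is non-compact.

\begin{df}
A \emph{controlled solution} $(Q,h)$ consists of a control $Q$ and a solution $h$ for $|\phi|^2+Q$ on $X$, such that $|\phi|^2+Q$ is proper at some point outside any given compact set.
\end{df}

\begin{prop}\label{prop;start}
A controlled solution exists.
\end{prop}
\pf
We use $Q=\zeta Q^0$, where $\zeta:X\to[0,1]$ is smooth and vanishes near $Z$. The constants below are chosen before $\zeta$.

Let $\Omega_i$ be an exhaustion of $X$ by domains. Let $h_i$ be a solution for $|\phi|^2+\zeta Q^0$ on $\Omega_i$ as in Proposition \ref{prop;Dirichlet}, and set $y_i=d(h_0,h_i)^2$. Since $Q^0(h_0)$ is bounded, we have $y_i\leq b_i$ for constants $b_i$ independent of $\zeta$.

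Take non-empty open sets $O_j\Subset O_j'\Subset X$ such that the $O_j$ cover $X$ and the $O_j'$ are locally finite. Let $B_j$ be the constant of Lemma \ref{lem;local} for $O_j\Subset O_j'$, which is independent of $\zeta$. We enlarge it so that $B_j\geq b_i$ for the finitely many $i$ with $O_j'\not\subset\Omega_i$. Set $B_j'=\max\{B_l\mid O_l\cap O_j'\neq\emptyset\}$.

Because $Z$ is a closed null set, it has an open neighbourhood $N_0$ such that
\[
 B_j'\vol(N_0\cap O_j')^{1/2}\leq\tfrac12,\qquad O_j'\not\subset N_0\qquad\mbox{for all $j$}.
\]
We choose $\zeta$ equal to $1$ outside $N_0$.

Let $T_i$ be the maximum of $B_j^{-1}\sup_{O_j\cap\Omega_i}y_i$ over the finitely many $j$ for which $O_j$ meets $\Omega_i$. If $O_j'\not\subset\Omega_i$, the $j$-th term is at most $1$. Otherwise it is at most $1+T_i/2$, by Lemma \ref{lem;local}. Hence $T_i\leq2$. By Lemma \ref{lem;reg}, a subsequence of $h_i$ converges to a solution on $X$. By (\ref{eq;coercive}), $|\phi|^2+Q$ is proper at every point of $X\setminus N_0$, and this set is not relatively compact.
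\qed

\section{Removal of the control}\label{section;remove}

We now assume that $n\geq2$.

\subsection{Correction of approximate solutions}

The next lemma measures the error only in $L^1$, and its constant does not depend on how the metric has been modified.

\begin{lem}\label{lem;correct}
Let $(Q,h)$ be a controlled solution, and let $Y,Y'$ be disjoint compact sets. There is $B>0$ with the following property. Let $\widetilde Q$ be a control and $\widetilde h$ a metric which coincide with $Q$ and $h$ outside $Y'$. Set $e=\cK_{|\phi|^2+\widetilde Q}(\widetilde h)$. Then there is a controlled solution $(\widetilde Q,h')$ such that
\[
 \sup_Yd(h,h')\leq B\int_{Y'}|e|_{\widetilde h}.
\]
\end{lem}
\pf
Apply Lemma \ref{lem;kappa} to $|\phi|^2+Q$ and $h$ at a point outside $Y'$. We obtain $\kappa\not\equiv0$ with compact support disjoint from $Y'$. Fix domains $\Omega'\Subset\Omega$ such that $\Omega'$ contains $Y\cup Y'\cup\supp\kappa$. Define functions $w,z\geq0$ on $\overline\Omega$ by
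\[
 (\Box-\kappa)w=-|e|_{\widetilde h},\quad w|_{\del\Omega}=0;\qquad
 (\Box-\kappa)z=0,\quad z|_{\del\Omega}=1.
\]
By the strong maximum principle, $z\leq1-c_1$ on $\overline{\Omega'}$ for some $c_1>0$. The Green function of $\Box-\kappa$ is bounded on $(Y\cup\del\Omega')\times Y'$, so $w\leq B\int|e|_{\widetilde h}$ on $Y\cup\del\Omega'$. These constants do not depend on $\widetilde Q$ or $\widetilde h$.

Let $\Omega_i\Supset\Omega$ be an exhaustion by domains. Let $h_i$ be a solution for $|\phi|^2+\widetilde Q$ on $\Omega_i$ with boundary value $\widetilde h$, and set $\rho_i=d(\widetilde h,h_i)$. By Lemma \ref{lem;comp}, we have $(\Box-\kappa)\rho_i\geq-|e|_{\widetilde h}$ where $\rho_i>0$. Set $M_i=\max_{\del\Omega}\rho_i$. The maximum principle gives
\[
 \rho_i\leq w+M_iz\ \mbox{ on }\Omega,\qquad
 \rho_i\leq\max_{\del\Omega'}\rho_i\ \mbox{ on }\Omega_i\setminus\Omega'.
\]
Hence $M_i\leq\max_{\del\Omega'}w+(1-c_1)M_i$, and so $M_i\leq c_1^{-1}B\int|e|_{\widetilde h}$. Thus the $\rho_i$ are uniformly bounded, and they satisfy the required estimate on $Y$. We take a limit by Lemma \ref{lem;reg}.
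\qed

\subsection{Two lemmas on functions}

\begin{lem}\label{lem;poles}
Let $U\Subset X$ be a coordinate ball, let $m\in C_c^\infty(U)$ be non-negative, and let $\eps>0$. There exist a finite set $\Pi\subset U$ and a smooth function $u\leq0$ on $U\setminus\Pi$, vanishing outside a compact subset of $U$, such that $e^{u/2}|du|$ is bounded and
\[
 \int_{U\setminus\Pi}\bigl(|u|+|du|+|\Box u+m|\bigr)\leq\eps.
\]
\end{lem}
\pf
Let $\eps'>0$. Take a smooth function $\varphi:[0,\infty)\to[0,1]$ which is $1$ on $[0,1-\eps']$ and has support in $[0,1)$. For $y\in\R^{2n}\setminus\{0\}$, set
\[
 f(y)=-\int_{|y|}^\infty t^{1-2n}\int_t^\infty\varphi(r)r^{2n-1}\,dr\,dt.
\]
Then $f\leq0$, $f$ is supported in the open unit ball, and its Euclidean Laplacian is $-\varphi(|y|)$. Near $0$, $f$ is a negative multiple of $|y|^{2-2n}$ plus a smooth function. For $j\leq2$, we have $|\nabla^jf|\leq B|y|^{2-2n-j}$, with $B$ independent of $\eps'$.

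For $x\in U$, take a linear map $A_x$, depending continuously on $x$, which transforms $\Box$ with its coefficients frozen at $x$ into the Euclidean Laplacian. By the Vitali covering theorem, we can cover $\{m>0\}$, up to measure $\eps'$, by finitely many disjoint closed ellipsoids
\[
 \{|y_a|\leq1\}\subset\{m>0\},\qquad y_a=r_a^{-1}A_{x_a}(x-x_a),\qquad r_a\leq\eps'.
\]
Set $\Pi=\{x_a\}$ and $u=\sum_am(x_a)r_a^2f(y_a)$. On the $a$-th ellipsoid, the coefficients of $\Box$ differ from the frozen ones by $O(r_a|y_a|)$. Hence
\[
 |u|+|du|+|\Box u+m\,\varphi(|y_a|)|\leq Br_a|y_a|^{1-2n}
\]
there. The function $|y|^{1-2n}$ is integrable on the unit ball. So the integral in the statement is at most $B\eps'$. The form of $f$ near $0$ shows that $e^{u/2}|du|$ is bounded.
\qed

The next lemma is the usual duality argument for Runge's theorem \cite{Ma}.

\begin{lem}\label{lem;Runge}
Let $O\Subset X$ be a connected open set, and let $O_1\subset O$ be a non-empty open subset. The functions $\Box w$, for $w\in C_c^\infty(O)$, are dense in $L^1(O\setminus O_1)$.
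\end{lem}
\pf
Suppose that $f\in L^\infty(O\setminus O_1)$ annihilates them. Extend $f$ by $0$ on $O_1$. Then $\Box^*f=0$ on $O$, so $f$ is smooth. By Aronszajn's theorem \cite{Ar}, a solution of a second order scalar elliptic equation with smooth real coefficients on a connected manifold vanishes if it vanishes on a non-empty open set. Hence $f=0$.
\qed

\subsection{Moving a control}

An \emph{adapted ball} is a coordinate ball $U\Subset X\setminus Z$ such that the coordinates and a holomorphic adapted frame are defined near $\overline U$.

\begin{prop}\label{prop;move}
Let $U$ be an adapted ball, $U_1\subset U$ a non-empty open set, and $Y$ a compact set disjoint from $\overline U$. Let $(Q'+Q'',h)$ be a controlled solution, where $Q'$ and $Q''$ are controls and $Q''$ has compact support in $U$. For any $\eps>0$, there is a controlled solution $(\zeta Q'+Q''',h')$ such that
\begin{itemize}
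\item $\zeta:X\to[0,1]$ is smooth and equal to $1$ outside $U$;
\item $Q'''$ is a control with compact support in $U_1$;
\item $\sup_Yd(h,h')\leq\eps$.
\end{itemize}
\end{prop}

The proof occupies the rest of this subsection.

\subsubsection{Reduction to one term}

In an adapted frame on $U$, the cone of possible values of a control does not depend on the point. So the tensor of $Q''$ is a uniform limit of finite sums $\sum_a\rho_a(x)Q''(x_a)$, where the $\rho_a\in C_c^\infty(U)$ are taken from fine partitions of unity. By Lemma \ref{lem;correct} with $\widetilde h=h$, we may replace $Q''$ by such a sum.

Then $Q''$ is a finite sum of terms $a\,|v_\xi|^2$ with $0\leq a\in C_c^\infty(U)$. Each term is written in a holomorphic adapted frame near $\overline U$, obtained from the given one by a constant element of the normalizer of $L$. Multiplication by a function $\zeta$ preserves the form of such a term. So we can treat the terms one after another, putting the others into $Q'$.

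Thus we assume that $Q''=a\,|v_\xi|^2$. We regard $\xi$ as a holomorphic section of $\cE(\fg)$ near $\overline U$. Since $\xi\in\fl$, we have $\xi\phi=0$. By Lemma \ref{lem;correct} with $Y'=\overline U$, it is enough to construct $\zeta$, $Q'''$ and a metric $\widetilde h$, equal to $h$ outside $U$, such that
\[
 e=\cK_{|\phi|^2+\zeta Q'+Q'''}(\widetilde h)
\]
has arbitrarily small $L^1$-norm with respect to $\widetilde h$.

\subsubsection{A family of metrics}

By the decomposition $G=K\,Z_G(\xi)\exp\mathfrak u_\xi$, we can write
\[
 h=(e^\nu)^*k
\]
near $\overline U$, where $\nu$ takes values in $\mathfrak u_\xi$ and $k$ is a metric for which $\xi$ is self-adjoint. This is the block Gram-Schmidt decomposition, so $\nu$ and $k$ are smooth. For real functions $u$ and $\chi$ with $0\leq\chi\leq1$, we set
\[
 \gamma=e^{u\xi/2}e^{\chi\nu},\qquad h_{u,\chi}=\gamma^*k.
\]
We have $h_{0,1}=h$. Write $\cK=\cK_{|\phi|^2}$. Conjugation by $\gamma$ converts norms for $h_{u,\chi}$ into norms for $k$.

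\begin{lem}\label{lem;formula}
We have
\begin{equation}\label{eq;formula}
 \gamma\,\cK(h_{u,\chi})\,\gamma^{-1}=\cK(k)-(\Box u)\xi+P(u,\chi),
\end{equation}
where $P(u,\chi)=0$ on any open set on which $\chi=0$. For $u\leq0$,
\begin{align}
 |P(u,1)-P(0,1)|_k&\leq B(|u|+|du|),\label{eq;P1}\\
 |P(u,\chi)|_k&\leq B\bigl(1+e^{u/2}|du|\bigr)\bigl(1+|d\chi|^2+|\nabla d\chi|\bigr).\label{eq;P2}
\end{align}
The constant $B$ is independent of $u$ and $\chi$.
\end{lem}
\pf
The gauge transformation $\gamma$ identifies $(\delbar,\phi,h_{u,\chi})$ with $(\gamma\delbar\gamma^{-1},\gamma\phi,k)$. Decompose into eigencomponents for $\xi$:
\[
 -\delbar(e^{\chi\nu})e^{-\chi\nu}=\sum_{j\geq1}b_j,\qquad e^{\chi\nu}\phi=\phi+\sum_{j\geq1}\phi_j.
\]
In the second formula, only positive weights occur in the sum because $\xi\phi=0$. Then
\[
 \gamma\delbar\gamma^{-1}=\delbar-\tfrac12(\delbar u)\xi+\beta,\qquad
 \beta=\sum_{j\geq1}e^{ju/2}b_j,\qquad
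 \gamma\phi=\phi+\sum_{j\geq1}e^{ju/2}\phi_j.
\]
The Chern connection of this holomorphic structure for $k$ is $\nabla_k+\alpha\xi+\beta-\beta^\dagger$, where $\alpha=\frac12(\del u-\delbar u)$. As $\xi$ is holomorphic and $k$-self-adjoint, it is $\nabla_k$-parallel. So the curvature is
\[
 F(k)-(\del\delbar u)\xi+\nabla_k(\beta-\beta^\dagger)+[\alpha\xi,\beta-\beta^\dagger]+(\beta-\beta^\dagger)^2.
\]
Adding $\mu_k(\gamma\phi)-\tau$ to its contraction, we obtain (\ref{eq;formula}) with a finite sum
\[
 P(u,\chi)=\sum_{j\geq1}e^{ju/2}\bigl(P_j+P_j'(du)\bigr).
\]
Here $P_j$ and the linear maps $P_j'$ are independent of $u$, and vanish on any open set on which $\chi=0$. They satisfy $|P_j|\leq B(1+|d\chi|^2+|\nabla d\chi|)$ and $|P_j'|\leq B(1+|d\chi|)$. The estimates follow, since $e^{ju/2}\leq e^{u/2}\leq1$ and $|e^{ju/2}-1|\leq j|u|$ for $u\leq0$.
\qed

For $\chi=1$, set $T(u)=\gamma\,\nabla Q'(h_{u,1})\,\gamma^{-1}$. It is a smooth function of $(x,u)\in\overline U\times\R$. Fix a smooth function $\zeta_1:\R\to[0,1]$ which vanishes on $(-\infty,-1]$ and equals $1$ near $0$. For $u\leq0$, we have
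\begin{equation}\label{eq;T}
 |\zeta_1(u)T(u)|_k\leq B,\qquad|\zeta_1(u)T(u)-T(0)|_k\leq B|u|.
\end{equation}
Set $m=a\,|v_\xi|_k^2$. By (\ref{eq;grad}) and $e^\nu v_\xi=v_\xi$, the equation satisfied by $h$ reads
\begin{equation}\label{eq;old}
 \cK(k)+P(0,1)+T(0)+m\xi=0.
\end{equation}

\subsubsection{Construction of the approximate solution}

Let $\eps'>0$. Take $u$ and $\Pi$ from Lemma \ref{lem;poles} for $m$ and $\eps'$. They are fixed from now on.

Choose $x_1\in U_1$. Let $\Gamma\subset U$ be the union of $x_1$ and the line segments from $x_1$ to the points of $\Pi$. For small $\lambda>0$, let $O_\lambda\Subset U$ be the $\lambda$-neighbourhood of $\Gamma$. It is connected, and $\vol(O_{4\lambda})=O(\lambda^{2n-1})$. Take smooth functions $\chi,\chi':U\to[0,1]$ such that
\begin{itemize}
\item $\chi=0$ on $O_\lambda$, $\chi=1$ outside $O_{2\lambda}$, and $|d\chi|^2+|\nabla d\chi|=O(\lambda^{-2})$;
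\item $\chi'=0$ on $O_{3\lambda}$, and $\chi'=1$ outside $O_{4\lambda}$.
\end{itemize}
Set $\zeta=\chi'\zeta_1(u)$. It is smooth, and it extends by $1$ to $X$.

We next replace $u$ inside $O_\lambda$. Take a smooth function $\eta$ which vanishes near $\Pi$ and satisfies $1-\eta\in C_c^\infty(O_\lambda)$. Take a ball $U_2\Subset U_1\cap O_\lambda$. By Lemma \ref{lem;Runge}, there is $w\in C_c^\infty(O_\lambda)$ such that the smooth function $\widetilde u=\eta u+w$ satisfies
\begin{equation}\label{eq;tube}
 \int_{O_\lambda\setminus U_2}|\Box\widetilde u|\leq\eps'.
\end{equation}
We set $\widetilde h=h_{\widetilde u,\chi}$. It is smooth, and it equals $h$ outside a compact subset of $U$. We have no bound for $\widetilde u$ on $O_\lambda$, and we shall not need one.

On $O_\lambda$, $\xi$ is self-adjoint for $\widetilde h=ke^{\widetilde u\xi}$. Take $\sigma\in C_c^\infty(U_1\cap O_\lambda)$ with $0\leq\sigma\leq1$ and $\sigma=1$ on $U_2$. Choose non-negative functions $a_\pm\in C_c^\infty(U_1\cap O_\lambda)$ such that
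\[
 a_+|v_\xi|_{\widetilde h}^2-a_-|v_{-\xi}|_{\widetilde h}^2=\sigma\,\Box\widetilde u.
\]
Then $Q'''=a_+|v_\xi|^2+a_-|v_{-\xi}|^2$ is a control. By (\ref{eq;grad}), $\nabla Q'''(\widetilde h)=\sigma(\Box\widetilde u)\xi$.

\subsubsection{Estimate of the error}

We estimate $|e|_{\widetilde h}=|\gamma e\gamma^{-1}|_k$ on three regions.

On $U\setminus O_{4\lambda}$, subtracting (\ref{eq;old}) gives
\[
 \gamma e\gamma^{-1}=-(\Box u+m)\xi+\bigl(P(u,1)-P(0,1)\bigr)+\bigl(\zeta_1(u)T(u)-T(0)\bigr).
\]
By (\ref{eq;P1}), (\ref{eq;T}) and Lemma \ref{lem;poles}, the integral of $|e|_{\widetilde h}$ over this region is at most $B\eps'$. Here $B$ is independent of $u$ and $\lambda$.

On $O_{4\lambda}\setminus O_\lambda$, we have $\widetilde u=u$, and $\chi=1$ wherever $\zeta\neq0$. The function $e^{u/2}|du|$ is bounded. By (\ref{eq;P2}) and (\ref{eq;T}), $|e|_{\widetilde h}\leq B|\Box u|+O(\lambda^{-2})$. So the integral over this region is at most
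\[
 B\int_{O_{4\lambda}\setminus\Pi}|\Box u|+O(\lambda^{2n-3}).
\]
It tends to $0$ as $\lambda\to0$, because $\Box u$ is integrable on $U\setminus\Pi$ and $n\geq2$.

On $O_\lambda$, we have $\chi=\zeta=0$, and hence
\[
 \gamma e\gamma^{-1}=\cK(k)-(1-\sigma)(\Box\widetilde u)\xi.
\]
By (\ref{eq;tube}), the integral over this region is at most $O(\lambda^{2n-1})+|\xi|\eps'$.

Choosing first $\eps'$ and then $\lambda$, we make $\int|e|_{\widetilde h}$ as small as we like. This proves Proposition \ref{prop;move}.
\qed

\subsection{Proof of Theorem \ref{thm;main} (a)}\label{subsection;proof}

Take compact sets $\emptyset=Y_0\subset Y_1\subset\cdots$ whose interiors cover $X$, such that no component of $X\setminus Y_j$ is relatively compact. They are obtained from any exhaustion by adding the relatively compact components of the complements. We construct controlled solutions $(Q_j,h^{(j)})$ such that
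\[
 \supp Q_j\cap Y_j=\emptyset,\qquad\sup_{Y_j}d(h^{(j)},h^{(j+1)})\leq2^{-j}.
\]
Proposition \ref{prop;start} gives $(Q_0,h^{(0)})$.

Suppose that $(Q_j,h^{(j)})$ is given. The set $\supp Q_j\cap Y_{j+1}$ is a compact subset of $X\setminus(Y_j\cup Z)$. By a partition of unity, we write $Q_j$ as the sum of a control whose support is disjoint from $Y_{j+1}$ and finitely many further controls. Each of the latter has compact support in an adapted ball whose closure is disjoint from $Y_j$.

Let $U$ be one of these balls. The component of $X\setminus Y_j$ containing $U$ is not contained in $Y_{j+1}$, and it remains connected after the removal of the analytic set $Z$. Hence there is a chain of adapted balls $U=U^0,U^1,\ldots,U^q$, with closures disjoint from $Y_j$, such that $U^i\cap U^{i+1}\neq\emptyset$ and $U^q\cap Y_{j+1}=\emptyset$.

We apply Proposition \ref{prop;move} with $Y=Y_j$ to move the summand from $U^i$ into $U^i\cap U^{i+1}$, for $i=0,\ldots,q-1$. The other summands are only multiplied by functions $\zeta$, so their supports do not grow. We do this for each of the balls. There are finitely many steps in all, so the total change on $Y_j$ can be made at most $2^{-j}$. This gives $(Q_{j+1},h^{(j+1)})$.

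The sequence $h^{(j)}$ converges locally uniformly to a positive definite metric. Its $j$-th member solves (\ref{eq;vortex}) on $Y_j$. By Lemma \ref{lem;reg}, the limit is a smooth solution of (\ref{eq;vortex}) on $X$.
\qed

\section{Applications and examples}

\subsection{Higgs bundles}\label{subsection;Higgs}

We deduce Theorem \ref{thm;Higgs}. Take $\cM=\Omega_X^1$, $\phi=\theta$ and $\tau=0$, and let $r$ be the rank of $E$.

Without a pairing, we take $G=\GL(r,\C)$ and $W_0=\mathfrak{gl}(r,\C)$. With a pairing $C$, we take $G=O(r,\C)$, the bundle $\cE$ of $C$-orthonormal frames, and the space $W_0$ of symmetric matrices. In the second case, the metrics of $\cE$ are exactly the metrics compatible with $C$. In both cases, $\mu_h(\theta)=\ii\Lambda[\theta,\theta_h^\dagger]$, so (\ref{eq;vortex}) is (\ref{eq;HE}).

The endomorphisms $\theta(v)$ at a point commute. If they are diagonalizable, they have a common eigenbase. Distinct joint eigenspaces are $C$-orthogonal, so in the second case the base can be taken $C$-orthonormal. The moment map vanishes on tuples of diagonal matrices, and hence the orbit is closed. If the joint eigenspaces are lines, the stabilizer in $O(r,\C)$ is $\{\pm1\}^r$. Thus Theorem \ref{thm;main} applies.
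\qed

More generally, let $G_{\R}\subset\GL(N,\C)$ be a real algebraic subgroup closed under adjoints. Set $K=G_\R\cap U(N)$, and let $\fm$ be the Hermitian part of its Lie algebra $\fg_\R$. A $G_\R$-Higgs bundle is a pair for $G=K^\C$, $W_0=\fm\otimes\C$ and $\cM=\Omega_X^1$, such that $\theta\wedge\theta=0$. Its metrics are the reductions to $K$, and (\ref{eq;vortex}) with $\tau=0$ is again (\ref{eq;HE}).

\begin{cor}\label{cor;real}
Let $(\cE,\theta)$ be a generically semisimple $G_\R$-Higgs bundle on $X$. It has a Hermitian-Einstein reduction to $K$ in each of the following cases.
\begin{itemize}
\item $X$ is non-compact and $n\geq2$.
\item $X$ is arbitrary, $G_\R$ is split, and on a non-empty open set the common centralizer of the $\theta(v)$ in $\fg_\R\otimes\C$ is a Cartan subalgebra.
\end{itemize}
\end{cor}
\pf
Let $\mathfrak a\subset\fm$ be a maximal abelian subspace. By \cite{KR}, a commuting family of semisimple elements of $\fm\otimes\C$ is $K^\C$-conjugate into $\mathfrak a\otimes\C$. The moment map vanishes on tuples in $\mathfrak a\otimes\C$, so $\theta$ is generically polystable. In the second case, the common centralizer becomes $\mathfrak a\otimes\C$, which meets the Lie algebra of $K^\C$ in $0$. So $\theta$ is generically stable.
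\qed

\subsection{Constant pairs}\label{subsection;sharp}

We prove Proposition \ref{prop;sharp}. If $Gw$ is closed, a zero of $\mu$ in $Gw$ gives a constant solution. For the converse, set $m_0=\inf_{g\in G}|gw|^2$.

\begin{lem}\label{lem;mu}
For any $\eps>0$, there is $c>0$ such that $|\mu(w')|\geq c(|w'|^2-m_0)$ for all $w'\in Gw$ with $|w'|^2\geq m_0+\eps$.
\end{lem}
\pf
Otherwise, take a sequence $w_i$ of such vectors with $|\mu(w_i)|/(|w_i|^2-m_0)\to0$.

Suppose that it has a convergent subsequence. The limit is a zero of $\mu$ in $\overline{Gw}$ with squared norm at least $m_0+\eps$. A vector of minimal norm in $\overline{Gw}$ is a zero of $\mu$ with squared norm $m_0$. By the theorem of Kempf and Ness, the two vectors lie in different closed orbits. This is impossible, as an orbit closure contains only one closed orbit.

Suppose that $|w_i|\to\infty$. A limit point of $w_i/|w_i|$ is a non-zero vector at which $\mu$ and all homogeneous invariant polynomials of positive degree vanish. Its orbit is closed and has $0$ in its closure, which is again impossible.
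\qed

Let $h$ be a solution on $\C^n$, with $\Box=\sum\del_i\del_{\bar i}$, and set $y=|w|_h^2-m_0\geq0$. Then
\[
 \Box y=|\del_hw|_h^2-\bigl\langle\ii\Lambda F(h)w,w\bigr\rangle_h\geq|\mu_h(w)|^2.
\]
By Lemma \ref{lem;mu}, $\Box y\geq c^2y^2$ where $y\geq\eps$. On the ball $|z|<t$, the function
\[
 f=\eps+\frac{(2n+6)\,t^2}{c^2(t^2-|z|^2)^2}
\]
satisfies $\Box f\leq c^2f^2$, and it tends to $\infty$ at the boundary. So $y-f$ cannot have a positive maximum, and $y\leq f$. Letting $t\to\infty$ and then $\eps\to0$, we obtain $y=0$. Thus the infimum $m_0$ is attained on $Gw$, and the orbit is closed.
\qed

For example, let $A$ be a non-diagonalizable symmetric complex matrix. The Higgs field $A\,dz_1$ on the trivial bundle over $\C^n$ has a pairing, but it has no Hermitian-Einstein metric. On the other hand, let $n\geq2$, let $A(z)$ be any entire matrix-valued function which has distinct eigenvalues at one point, and let $\alpha$ be any holomorphic $1$-form. By Theorem \ref{thm;Higgs}, $A(z)\alpha$ has a Hermitian-Einstein metric for every Hermitian form on $\C^n$.

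\begin{thebibliography}{99}

\bibitem{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. {\bf 36} (1957).

\bibitem{Ba} D. Banfield, \emph{Stable pairs and principal bundles}, Q. J. Math. {\bf 51} (2000).

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{DL} S. Dai, Q. Li, \emph{Harmonic metrics of generically regular nilpotent Higgs bundles over non-compact surfaces}, arXiv:2412.14429.

\bibitem{D1} S. K. Donaldson, \emph{Boundary value problems for Yang-Mills fields}, J. Geom. Phys. {\bf 8} (1992).

\bibitem{D2} S. K. Donaldson, \emph{The approximation of instantons}, Geom. Funct. Anal. {\bf 3} (1993).

\bibitem{Fu} H. Fujioka, \emph{Harmonic metrics for Higgs bundles of rank 3 in the Hitchin section}, arXiv:2403.07258.

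\bibitem{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Hi} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. {\bf 55} (1987).

\bibitem{Ke} J. B. Keller, \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. {\bf 10} (1957).

\bibitem{KN} G. Kempf, L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. {\bf 732}, Springer, 1979.

\bibitem{KR} B. Kostant, S. Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. {\bf 93} (1971).

\bibitem{LM} Q. Li, T. Mochizuki, \emph{Harmonic metrics of generically regular semisimple Higgs bundles on non-compact Riemann surfaces}, Tunis. J. Math. {\bf 5} (2023), arXiv:2210.08215.

\bibitem{LM2} Q. Li, T. Mochizuki, \emph{Higgs bundles in the Hitchin section over non-compact hyperbolic surfaces}, arXiv:2307.03365.

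\bibitem{Lu} D. Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'em. {\bf 33} (1973).

\bibitem{Ma} B. Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier {\bf 6} (1956).

\bibitem{Mo} T. Mochizuki, \emph{Kobayashi-Hitchin correspondence for analytically stable bundles}, arXiv:1712.08978.

\bibitem{Mu} I. Mundet i Riera, \emph{A Hitchin-Kobayashi correspondence for K\"ahler fibrations}, J. Reine Angew. Math. {\bf 528} (2000).

\bibitem{NR} L. Ni, H. Ren, \emph{Hermitian-Einstein metrics for vector bundles on complete K\"ahler manifolds}, Trans. Amer. Math. Soc. {\bf 353} (2001).

\bibitem{Os} R. Osserman, \emph{On the inequality $\Delta u\geq f(u)$}, Pacific J. Math. {\bf 7} (1957).

\bibitem{S1} C. Simpson, \emph{Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization}, J. Amer. Math. Soc. {\bf 1} (1988).

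\bibitem{S2} C. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. {\bf 3} (1990).

\bibitem{UY} K. Uhlenbeck, S.-T. Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. {\bf 39} (1986).

\bibitem{WYY} M. Wang, X. Yang, S.-T. Yau, \emph{Existence of Hermitian metrics with prescribed Hermitian-Yang-Mills tensors I}, arXiv:2603.10611.

\bibitem{WZ} D. Wu, X. Zhang, \emph{Hermitian-Einstein equations on noncompact manifolds}, arXiv:2406.11449.

\bibitem{ZZZ} C. Zhang, P. Zhang, X. Zhang, \emph{Higgs bundles over non-compact Gauduchon manifolds}, arXiv:1804.08994.

\bibitem{Z} X. Zhang, \emph{Hermitian-Einstein metrics on holomorphic vector bundles over Hermitian manifolds}, J. Geom. Phys. {\bf 53} (2005).

\end{thebibliography}

\end{document}
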